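# The exact phase transition for sparse recovery of polynomial chaos expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine how many random samples $\ell^1$-minimization needs to recover a typical sparse polynomial chaos expansion. We consider bounded random variables in any fixed dimension and independent samples from the equilibrium measure. The numbers of samples and of nonzero terms are proportional to the size of the dictionary. Experiments in this regime show a phase transition resembling the Donoho–Tanner curve for Gaussian matrices. We prove that a sharp transition exists and give a variational formula for it. The transition lies strictly below the Gaussian curve at every sampling ratio, and deterministic degree-dependent weights in the objective close the gap. These results follow from a general formula for the recovery threshold of a delocalized matrix, in terms of the Christoffel function of its row space.

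## 1. Introduction

A polynomial chaos expansion (PCE) replaces an expensive model with random inputs by a series in orthogonal polynomials. When only $s$ of the $N$ coefficients are nonzero, $\ell^1$-minimization can find them from $M<N$ model evaluations. The practical question is how small $M$ can be.

Rauhut and Ward [25] showed that Chebyshev sampling recovers sparse Legendre expansions when $M$ exceeds $s$ by logarithmic factors. Hampton and Doostan [16] chose sampling densities that minimize coherence. Jakeman, Narayan and Zhou [17] introduced Christoffel Sparse Approximation (CSA), which samples from the equilibrium measure and normalizes the rows of the sampling matrix. Their experiments use random supports and signs, and compare sampling schemes by the position of an empirical phase transition. The accompanying theory does not reach this transition: even the condition $M\ge Cs\log N$ of [5] is vacuous when $s/N$ and $M/N$ are fixed.

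For Gaussian matrices the transition is known exactly [7, 1]. The same curve has been observed for many other ensembles [8], and a similar one was reported for Legendre expansions [25]. Universality has been proved for independent entries [2] and, for regularized regression, for nearly deterministic designs [10].

The closest result to ours is due to Chen, Zhang, Ji, Dong and Liu [6]. They obtain the Gaussian threshold when the columns of $P-(M/N)I$ have $\ell^4$ norm $O(N^{-1/4})$, where $P$ projects onto the row space. They ask what happens for structured matrices that violate this condition and do not split into blocks. Their condition forces the leverage scores $P_{jj}$ to be asymptotically equal.

In this paper we compute the threshold without assuming equal leverage scores. For CSA on the cube we obtain three conclusions.

1. There is a sharp threshold, given by a concave maximization problem. It does not depend on the orthogonality density, within a class that includes the Legendre and Chebyshev cases.
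2. The threshold is strictly worse than the Gaussian one for every limiting ratio $M/N\in(0,1)$. Thus Donoho–Tanner universality fails for polynomials sampled at independent points.
3. A deterministic preconditioning of the columns restores the Gaussian threshold.

Section 3 defines the threshold functional and Section 4 states these results. Section 5 states the general theorems behind them, which do not refer to polynomials and may be of separate use. The proofs are in the appendices.

## 2. Background

### 2.1. Polynomial chaos expansions

Fix $d\ge1$ and a product probability density $w=w_1\otimes\dots\otimes w_d$ on $[-1,1]^d$, with orthonormal polynomials $\phi_k=\prod_j\phi^{(j)}_{k_j}$. The functions
$$a^{(j)}_k(\theta)=\big(\pi w_j(\cos\theta)\sin\theta\big)^{1/2}\phi^{(j)}_k(\cos\theta)$$
are orthonormal for the uniform probability measure on $[0,\pi]$. We assume, for each $j$, that
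$$\int_0^\pi\log w_j(\cos\theta)\,d\theta>-\infty,\qquad \sup_k\|a_k^{(j)}\|_\infty<\infty. \tag{2.1}$$
Jacobi weights with parameters at least $-\frac12$ satisfy (2.1) [23].

Let $\Omega\subset[0,1]^d$ be nonempty, downward closed, and equal to the closure of its interior. The dictionary is indexed by $\Lambda=n\Omega\cap\mathbb Z^d$, and $N=|\Lambda|$. A simplex gives the total degree space and a cube gives the tensor-product space.

Equilibrium sampling draws $\theta_1,\dots,\theta_M$ independently and uniformly from $[0,\pi]^d$ and forms $\Phi_{m,k}=\phi_k(\cos\theta_m)$. We let $n\to\infty$ with $M/N\to\delta\in(0,1)$.

### 2.2. $\ell^1$-minimization

Given noiseless data from a coefficient vector $\alpha$, CSA solves
$$\min\|c\|_1\quad\text{such that}\quad \sqrt W\Phi c=\sqrt W\Phi\alpha, \tag{2.2}$$
where $W$ is positive and diagonal. We say that $\alpha$ is *recovered* if it is the unique minimizer. This depends on the matrix only through its row space $V$, so $W$ plays no role.

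Let $\varepsilon=\operatorname{sign}\alpha$ and let $S$ be its support. Recovery is equivalent to
$$\langle\varepsilon,v\rangle<\|v_{S^c}\|_1\qquad\text{for all }v\in V^\perp\setminus\{0\}; \tag{2.3}$$
see [14, Ch. 4]. It implies that $V$ meets the subdifferential
$$F(\varepsilon)=\prod_iI(\varepsilon_i),\qquad I(\pm1)=\{\pm1\},\quad I(0)=[-1,1].$$
Condition (2.3) is preserved when entries of $\varepsilon$ are set to zero.

### 2.3. The Gaussian phase transition

Let $Z$ be standard normal and put
$$\Delta(\rho)=\min_{\tau\ge0}\big\{\rho(1+\tau^2)+(1-\rho)\mathbb E(|Z|-\tau)_+^2\big\}.$$
This is an increasing bijection of $(0,1)$, with $\Delta(\rho)\sim2\rho\log(1/\rho)$ as $\rho\to0$. If $s/N\to\rho$, Gaussian measurements succeed for $\delta>\Delta(\rho)$ and fail for $\delta<\Delta(\rho)$ [7, 1]. Here and below, success and failure are meant with probability tending to one.

## 3. The Christoffel function of a row space

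### 3.1. Profiles and symbols

Vectors, matrices and subspaces are sequences indexed by $N\to\infty$. *Bounded* means uniformly bounded, in the maximum norm for vectors and in the operator norm for matrices. We write $|y|_N=N^{-1/2}\|y\|_2$ and $|X|_N=N^{-1/2}\|X\|_F$.

Each index $i$ has a position $p_i$ in a compact metric space $\Omega$, and the empirical distribution of the positions converges to a probability measure $\nu$. For polynomials, $p_k=k/n$ and $\nu$ is normalized Lebesgue measure. Unmarked integrals are with respect to $\nu$.

A bounded vector $b$ has *profile* $\beta\in L^\infty(\nu)$ if
$$|b-(\varphi(p_i))_i|_N\to\|\beta-\varphi\|_{L^2(\nu)}\quad\text{for every continuous }\varphi.$$
Every $\beta$ is the profile of a vector obeying the same upper and lower bounds. We write $D_\beta$ for a diagonal matrix formed from such a vector.

A bounded matrix $X$ is *diffuse* if $N^{-1}\sum_i\max_j|X_{ij}|\to0$, or equivalently $N^{-1}\sum_{i,j}|X_{ij}|^4\to0$. It has *symbol* $\operatorname{sym}X=\beta$ if $X-D_\beta$ is diffuse.

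**Definition 3.1.** A subspace $V\subset\mathbb R^N$ with orthogonal projection $P$ is *delocalized* if the following hold.

- **(A1)** Every product of copies of $P$ and matrices $D_\varphi$, with $\varphi$ continuous, has a symbol. The symbol of $P$ is bounded away from zero.
- **(A2)** For some $q\in(2,\infty)$ there is a matrix $\Gamma$ with $\Gamma v=v$ on $V^\perp$ and $\max_j\|\Gamma e_j\|_q=O(N^{1/q-1/2})$.

Let $\mathcal A$ consist of the bounded matrices that can be approximated, to any accuracy in $\limsup|\cdot|_N$, by linear combinations of the products in (A1). This algebra is closed under transposition and contains every $D_\beta$. Each of its members has a symbol.

### 3.2. Weighted Christoffel functions

Let $\mathcal H$ be the set of positive $h\in L^\infty(\nu)$ that are bounded away from zero. The orthogonal projection onto $D_h^{1/2}V$ is
$$P[h]=D_h^{1/2}P\,(PD_hP+I-P)^{-1}PD_h^{1/2}\in\mathcal A .$$
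Regard $V$ as a space of functions of the column index. Its Christoffel function for the weight $h$ is
$$\min\Big\{\sum_ih_i|b_i|^2:\ b\in V,\ b_j=1\Big\}=\frac{h_j}{P[h]_{jj}}. \tag{3.1}$$
The limiting leverage score and Christoffel function are
$$\ell[h]=\operatorname{sym}P[h],\qquad \lambda[h]=h/\ell[h].$$
By (3.1), $\lambda[h]-h$ is nonnegative, increasing and concave in $h$, and $\ell[h]\ge\ell[1]\inf h/\sup h$. Also $\int\ell[h]=\delta:=\lim\dim V/N$.

### 3.3. The threshold functional

For $\rho,\ell\in(0,1)$, define $\tau$ by $\ell=\rho+(1-\rho)\mathbb P(|Z|>\tau)$, with $\tau=\infty$ if $\ell\le\rho$. Put
$$\Theta_\rho(\ell)=\frac{1-\ell}{\ell}\Big[\rho-(1-\rho)\,\mathbb E\big(|Z|/\tau-1\big)_+\Big],$$
extended continuously to $\ell=1$.

A *sparsity profile* is a continuous function $\rho:\Omega\to(0,1)$. A random signal has this profile if its signs $\varepsilon_i\in\{0,\pm1\}$ are independent and symmetric, with $\mathbb P(\varepsilon_i\ne0)=\rho(p_i)$. The signs are independent of the matrix, and the magnitudes are arbitrary. Define
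$$\Psi(\rho)=\sup\Big\{\int h(p)\,\Theta_{\rho(p)}\big(\ell[h](p)\big)\,d\nu(p):\ h\in\mathcal H,\ \int h=1\Big\}. \tag{3.2}$$
The maximized expression is concave in $h$; see Section A.3. It involves the matrix only through the least-squares problems (3.1).

## 4. Analysis for polynomial systems

We return to the setting of Section 2.1. Theorem 5.1.C below shows that the functions $\ell[h]$ exist, are nonrandom, and depend only on $\delta$, $\Omega$ and $h$. Using constant sparsity profiles, set
$$\rho_*=\rho_*(\delta,\Omega)=\sup\{\rho\in(0,1):\Psi(\rho)\le0\}.$$

**Theorem 4.1.** *Assume (2.1), and let $M/N\to\delta\in(0,1)$.*

*(a) Let $\alpha$ have a uniformly random support of size $s$ and independent uniform signs, with $s/N\to\rho$. Then (2.2) succeeds if $\rho<\rho_*$ and fails if $\rho>\rho_*$.*

*(b) The threshold satisfies*
$$\frac{\delta}{1+\delta}\le\Delta(\rho_*)<\delta .$$

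*(c) Let $\alpha$ have sparsity profile $\rho$. If $\int\Delta(\rho)<\delta$, there is a deterministic $\omega\in\mathcal H$ such that (2.2) succeeds with the objective $\|D_\omega c\|_1$. If $\int\Delta(\rho)>\delta$, it fails for every $\omega\in\mathcal H$.*

The proof combines the theorems of Section 5 and is given in Appendix D.

**Remark 4.2.** The quantity $\int\Delta(\rho)$ is the sampling ratio needed by Gaussian measurements with optimal weights; see [12] for piecewise constant profiles. The weight in (c) depends only on $\rho$, $\delta$ and $\Omega$. By (b), weighting helps even when all coefficients are equally likely to be active.

**Corollary 4.3.** *In the setting of Theorem 4.1(a), let $0<\Delta(\rho)<\frac12$. Then CSA fails if $\delta\le\Delta(\rho)$ and succeeds if $\delta>\Delta(\rho)/(1-\Delta(\rho))$. In particular, the critical number of samples is $(2+o(1))\,s\log(N/s)$, where $n\to\infty$ first and then $s/N\to0$.*

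*Proof.* Apply Theorem 4.1(a) and (b), and the properties of $\Delta$ in Section 2.3. ∎

## 5. Thresholds for delocalized row spaces

Theorem 4.1 rests on three results. The first identifies the threshold of any delocalized row space.

**Theorem 5.1.A.** *Let $V$ be delocalized and let $\rho$ be a sparsity profile.*

*(a) If $\Psi(\rho)\le0$, then recovery succeeds for the profile $\vartheta\rho$, for every $\vartheta\in(0,1)$.*

*(b) If $\Psi(\rho)>0$, then recovery fails for the profile $\rho$.*

The proof is in Appendix A. It splits a dual certificate into a Gaussian part and an orthogonal remainder, as in orthogonal message passing [20]. The variances depend on the coordinate, as in the adaptive mean-field equations of [24]. For unions of random orthogonal bases with nonuniform sparsity, thresholds were predicted by the replica method in [19].

The second result shows that the Gaussian curve is the best possible in this class, and says when it is attained.

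**Theorem 5.1.B.** *Let $V$ be delocalized. If $\Psi(\rho)\le0$, then $\int\Delta(\rho)\le\delta$. If $\rho$ is constant and $\Delta(\rho)=\delta$, then $\Psi(\rho)\le0$ if and only if $\ell[1]=\delta$ almost everywhere.*

The proof is in Appendix B. Taking $\Omega$ to be a single point, $q=4$ and $\Gamma=I-(N/M)P$ gives the real threshold of [6].

The last result concerns polynomial sampling matrices.

**Theorem 5.1.C.** *Let $V$ be the row space of $\Phi$ in Section 2.1.*

*(a) Every subsequence has a further subsequence along which $V$ is almost surely delocalized, with $\dim V/N\to\delta$. The symbols are nonrandom and do not depend on $w$ or on the subsequence.*

*(b) For every $h\in\mathcal H$ we have $\lambda[h]\le h+\delta^{-1}\int h$.*

*(c) The function $\ell[1]$ is not almost everywhere constant.*

The proof is in Appendix C. Moments of random Vandermonde matrices were computed in [26], and their dependence on the position along the diagonal appears in [3]. Here we need the row-space projection, which requires control of small singular values as well.

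## 6. Conclusions

For bounded random variables, we have located the phase transition studied numerically in [17, 25]. It is governed by the Christoffel function of the row space. Independent equilibrium sampling makes this function nonconstant, which lowers the threshold, and column weights remove the loss.

Our results concern noiseless data and fixed dimension. We have not estimated the size of the gap in Theorem 4.1(b) from below. The Hermite and Laguerre cases of [17] remain open.

## Appendix A. Proof of Theorem 5.1.A

The first two subsections establish a Gaussian limit by expanding in trees. This method goes back to [2]; see [9, 15] for structured matrices and the role of cactus graphs, and [21] for bounds on graph sums. We give a full proof because (A1) provides no rate of decay.

### A.1. Graph sums

Let $G$ be a fixed connected multigraph with even degrees. Attach a bounded matrix $X_e$ to each oriented edge $e=(x,y)$ and a bounded weight vector $b_x$ to each vertex. Put
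$$\operatorname{val}(G)=\frac1N\sum_{\iota}\prod_xb_x(\iota x)\prod_{e=(x,y)}X_e(\iota x,\iota y),$$
where $\iota$ runs over maps from the vertices to $\{1,\dots,N\}$. Let $\operatorname{val}^\circ(G)$ be the same sum over injective maps.

**Lemma A.1.** *We have $\operatorname{val}(G)\to0$ in each of the following cases.*

*(a) Some edge matrix or vertex weight tends to zero in $|\cdot|_N$.*

*(b) There are no loops, all degrees are at least four, and all edge matrices are diffuse.*

*Proof.* Absorb loops into vertex weights. Let $U$ be a minimal nonempty vertex set that is left by at most two edges. All cuts are even, so each nonempty proper subset of $U$ is left by at least four edges. A partition of $U$ into $k\ge2$ parts is therefore crossed by at least $2k-1$ edges.

The Tutte–Nash-Williams theorem [22] gives two edge-disjoint spanning trees whenever each such partition is crossed by $2(k-1)$ edges. Hence $U$ has two such trees, even after any one edge is deleted.

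Fix the index of any one vertex of $U$, and sum the absolute product of the factors inside $U$ over the other indices. This sum is $O(1)$: bound the non-tree factors by constants, apply Cauchy–Schwarz to the two trees, and sum from the leaves. If $U$ contains a diffuse edge, choose trees avoiding it and fix its first endpoint. The sum over all indices is then at most $C\sum_i\max_j|X_e(i,j)|=o(N)$. The same holds if $U$ contains a weight tending to zero.

This proves the lemma if $U$ is the whole vertex set. Otherwise exactly two edges leave $U$. Summing inside $U$ produces a matrix $B$ between their endpoints, diagonal if these coincide. Its absolute row and column sums are bounded, so $B$ is bounded. Moreover $|B|_N\to0$ if $U$ contains a diffuse edge or a vanishing weight.

Replace $U$ and the two edges by one edge carrying the product of the three matrices. The new graph is connected and has even degrees, fewer vertices, and the same value. Part (a) follows by induction. In case (b) we have $|U|\ge2$, so the new edge tends to zero and (a) applies. ∎

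**Lemma A.2.** *Suppose that the edge matrices belong to $\mathcal A$ and have zero diagonal, and that the weights have profiles. If two vertices are joined by three edge-disjoint paths, then $\operatorname{val}^\circ(G)\to0$.*

*Proof.* A graph with a loop has value zero, and all edge matrices are diffuse. If every degree is at least four, inclusion–exclusion writes $\operatorname{val}^\circ(G)$ as a combination of values of quotients of $G$. Lemma A.1(b) applies to the loopless ones.

Otherwise let $z$ have degree two, with neighbors $x,y$. It is not one of the two given vertices. Write the sum over $\iota z$ as an unrestricted sum, minus the terms in which $z$ is identified with another vertex. The unrestricted sum gives the $(\iota x,\iota y)$ entry of a matrix in $\mathcal A$. This is a new zero-diagonal edge if $x\ne y$, and a vertex weight if $x=y$. In every term the three paths survive and there are fewer vertices, so induction applies. ∎

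A connected even graph without such a pair of vertices is a *cactus*: every edge lies on exactly one cycle.

### A.2. Gaussian limits

At index $i$ put $\chi_0=1$, $\chi_1=\varepsilon_i$ and $\chi_2=\varepsilon_i^2-\rho(p_i)$. Call a pair $(k,\chi_a)$ *odd* if $k+a$ is odd. Call it *admissible* if it is odd and differs from $(1,\chi_0)$.

A *tree* $T$ is a finite rooted tree in which each non-root vertex $v$ carries a zero-diagonal matrix $W_v\in\mathcal A$ and a label $\chi_v$. If $v$ has $k$ children, we require $(k,\chi_v)$ to be admissible. Writing $v^+$ for the parent of $v$, define
$$Y_T(i)=\sum_{\substack{\iota\text{ injective}\\ \iota(\mathrm{root})=i}}\ \prod_{v\ne\mathrm{root}}W_v(\iota v^+,\iota v)\,\chi_v(\iota v).$$
This variable is independent of $\varepsilon_i$. Define $\widetilde Y_T$ in the same way, requiring injectivity only on the non-root vertices.

A *branch* is a tree whose root has one child. We write it as $(W,\chi;T_1,\dots,T_k)$, where $T_1,\dots,T_k$ are the branches attached to that child. For two branches define recursively
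$$C(T,T')=\operatorname{sym}(WD_cW'^{\mathsf T}),\qquad c=\mathbb E[\chi\chi'\mid p]\sum_{\sigma}\prod_{j}C(T_j,T'_{\sigma j}). \tag{A.1}$$
Here $\sigma$ runs over the bijections between the two sets of attached branches.

**Lemma A.3.** *Let $T^1,\dots,T^r$ be trees and let $b$ have profile $\beta$. Then*
$$\frac1N\sum_ib_i\,\mathbb E\prod_{a=1}^rY_{T^a}(i)\to\int\beta\sum_{\mathcal P}\prod_{\{T,T'\}\in\mathcal P}C(T,T').$$
*The sum is over pairings of all branches at the roots, with no pair inside a single $T^a$. The limit is unchanged if some factors $Y$ are replaced by $\widetilde Y$.*

*Proof.* Identify the roots, and group the terms by the partition of the vertices into blocks with equal index. Each partition contributes $\operatorname{val}^\circ$ of the quotient graph. The weight of a block is the expected product of its labels, multiplied by $b$ at the root. Members of a non-root block belong to different trees.

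A non-root block of odd degree contains an odd number of labels $\chi_1$, so its weight vanishes. We may therefore assume that all degrees are even. A non-root singleton of degree two has label $\chi_2$, and its weight also vanishes. By Lemma A.2, only loopless cacti without such singletons remain.

Direct all edges toward parents and argue from the bottom of the cactus. Let $B$ be a non-root block. Suppose each cycle hanging below it consists of two edges entering $B$ from a two-element block. The outgoing edges of $B$ then lie on its one remaining cycle, so $|B|\le2$.

If $|B|=1$, no cycle hangs below $B$, since the two entering edges would belong to different trees. Then $B$ is an excluded singleton. Thus $|B|=2$ and both remaining edges leave $B$. Two such blocks cannot be adjacent on that cycle, so it has length two. This completes the induction. It also shows that no edge leaves the root block, which therefore contains only roots.

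The surviving partitions thus pair the root branches, and recursively pair the children of paired vertices. Sum out the leaves of the resulting doubled tree one at a time. By Lemma A.2, dropping injectivity at each step costs $o(1)$. The resulting recursion is (A.1). ∎

For random vectors write $[\![y]\!]=\limsup(\mathbb E|y|_N^2)^{1/2}$, and $y\approx y'$ if $[\![y-y']\!]=0$.

Lemma A.3 is the diagram formula for Wick products [18, Ch. 3]. At a uniformly random index, the position, the sign and finitely many branch variables converge in law and in moments to $(p,\varepsilon,\zeta)$. Given $p$, the vector $\zeta$ is centered Gaussian with covariance $C(p)$ and is independent of $\varepsilon$. Expanding the square shows that each $Y_T$ agrees, up to $\approx$, with the Wick product of its root branches.

Let $\mathcal Y$ be the span of the vectors $D_\beta\chi Y_T$ with $(k,\chi)$ odd, where $k$ is the degree of the root. Each $y\in\mathcal Y$ has a limit variable $\hat y$. These limits are exactly the odd polynomials in $(\varepsilon,\zeta)$ with coefficients in $L^\infty(\nu)$.

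Write $\mathcal Y=\mathcal G+\mathcal I$, where $\mathcal G$ is spanned by the branch variables and $\mathcal I$ by the terms with $(k,\chi)$ admissible. Given $p$, limits from $\mathcal G$ are Gaussian and are orthogonal to limits from $\mathcal I$.

**Lemma A.4.** *(a) Let $\xi\in\mathcal I$ and $e=\mathbb E[\hat\xi^2\mid p]$. Let $X\in\mathcal A$ have symbol $\beta$, and put $W=X-D_\beta$. Then $X\xi\approx D_\beta\xi+z$, where $z\in\mathcal G$ and*
$$\mathbb E[\hat z^2\mid p]=\operatorname{sym}(WD_eW^{\mathsf T}).$$

*(b) The $[\![\cdot]\!]$-closure of $\mathcal Y$ is invariant under $\mathcal A$ and under the projection onto $F(\varepsilon)$.*

*Proof.* (a) The averaged fourth moments of $\xi$ are bounded, so we may remove the diagonal of $W$. Then $WD_{\beta'}\chi Y_T=\widetilde Y_{T'}$ for a branch $T'$. Lemma A.3 gives $\widetilde Y_{T'}\approx Y_{T'}$, and (A.1) gives the variance.

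(b) Up to $\approx$, each member of $\mathcal G$ is a sum of vectors $W\xi$. So (a) gives invariance under $\mathcal A$. For $y\in\mathcal Y$, the projection of $\hat y$ onto $I(\varepsilon)$ is a bounded odd function of $(\varepsilon,\zeta)$. Odd polynomials with bounded coefficients approximate it in $L^2$, and convergence in law and in moments transfers this approximation to the vectors. Finally, the projection is 1-Lipschitz. ∎

### A.3. A dual form of the criterion

First fix a number $\rho$, and let $Z$ be independent of $\varepsilon$. For $0\le x\le\bar x:=2(1-\rho)^2/\pi$, let $u_x$ be the projection of $\sigma Z$ onto $I(\varepsilon)$. Here $\sigma\in[0,\infty]$ is determined by
$$\sqrt x=\mathbb EZu_x=(1-\rho)\,\sigma\,\mathbb P(\sigma|Z|\le1),$$
with $\sigma=\infty$ understood as a limit. Put $e(x)=\mathbb Eu_x^2-x$.

Since $u_x$ minimizes $\mathbb E(u-\sigma Z)^2$, every random $u\in I(\varepsilon)$ satisfies
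$$\mathbb Eu^2-x\ge e(x),\qquad\text{where }x=(\mathbb EZu)^2\le\bar x. \tag{A.2}$$
Differentiation gives $e'(x)=\sigma/\sqrt x-1$, which is positive and increasing. Thus $e$ is increasing and convex, with $e(0)=\rho$. Solving the first-order condition, with $\tau=1/\sigma$, gives
$$\Theta_\rho(\ell)=\min_{0\le x\le\bar x}\big\{e(x)/\ell-e(x)-x\big\}. \tag{A.3}$$

Now let $\rho$ and $x$ depend on $p$. The functional $\int[e(x)(\lambda[h]-h)-hx]$ is concave in $h$. It is convex and weakly lower semicontinuous on the weakly compact convex set $\{0\le x\le\bar x\}\subset L^2(\nu)$. The minimax theorem [11] therefore allows us to exchange the minimum and the supremum.

Hence $\Psi(\rho)\le0$ if and only if there is a function $x$ such that, with $e=e(x)$,
$$\int e\,\lambda[h]\le\int h\,(e+x)\qquad\text{for all }h\in\mathcal H. \tag{A.4}$$

Let $\mathcal B$ be the convex set of $B\in\mathcal A$ with $PB=B$ and $\operatorname{sym}B=1$. By (3.1),
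$$\lambda[h]\le\operatorname{sym}(B^{\mathsf T}D_hB)\qquad(B\in\mathcal B). \tag{A.5}$$
Equality holds for
$$B_h=D_h^{-1/2}P[h]D_h^{1/2}D_{1/\ell[h]},$$
which also satisfies $B_h^{\mathsf T}D_hP=D_{\lambda[h]}P$.

### A.4. An approximate certificate

**Lemma A.5.** *If $\Psi(\rho)\le0$, then $\mathbb E\operatorname{dist}(V,F(\varepsilon))^2=o(N)$.*

*Proof.* Take $x$ and $e$ from (A.4). For $B\in\mathcal B$ put
$$x_B=\operatorname{sym}\big((B-I)D_e(B-I)^{\mathsf T}\big).$$
This is pointwise convex in $B$. Cyclicity of the trace gives $\int h(e+x_{B_h})=\int e\lambda[h]$, so $\int h(x_{B_h}-x)\le0$.

We claim that zero lies in the $L^1$ closure of the convex set $\{x_B-x+g:B\in\mathcal B,\ g\ge0\}$. Otherwise some bounded $h\ge0$ satisfies $\int h(x_B-x)\ge c>0$ for all $B$. Since $x_B-x\ge-1$, positivity persists when a small constant is added to $h$. Taking $B=B_h$ is then a contradiction.

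Given $\eta>0$, we may thus fix $B$ with $\int(x_B-x)_+\le\eta$. Start from $z^0=0$. Suppose that $z^t\in\mathcal G$ has conditional variance $x_t\le x_B$.

Where $x_t>\eta$, put $Z=\hat z^t/\sqrt{x_t}$, $x'=\min(x_t,x)$ and $g=u_{x'}-\sqrt{x'}Z$. Elsewhere put $g=\varepsilon$. Then $g$ is odd and conditionally orthogonal to $\hat z^t$, and
$$\mathbb E[g^2\mid p]\le e,\qquad \mathbb E[\operatorname{dist}(g+\hat z^t,I(\varepsilon))^2\mid p]\le\eta+(x_B-x)_+ .$$
Truncate the orthogonal expansion of $g$ in products of the $\chi_a$ with Hermite polynomials in $Z$. This gives $\xi^t\in\mathcal I$ with $\mathbb E[(\hat\xi^t)^2\mid p]\le e$ and $\mathbb E(\hat\xi^t-g)^2\le\eta$. By Lemma A.4,
$$B\xi^t\approx\xi^t+z^{t+1},\qquad z^{t+1}\in\mathcal G,\quad x_{t+1}\le x_B,$$
so the construction continues.

Each $\xi^t+z^t$ is within $3\sqrt\eta$ of $F(\varepsilon)$ in $[\![\cdot]\!]$. The iteration need not converge, but its average telescopes:
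$$\frac1{t_0}\sum_{t<t_0}B\xi^t\approx\frac1{t_0}\sum_{t<t_0}(\xi^t+z^t)+\frac{z^{t_0}}{t_0}.$$
The left side lies in $V$. By convexity it is within $3\sqrt\eta+t_0^{-1}(\int x_B)^{1/2}$ of $F(\varepsilon)$. Let $t_0\to\infty$ and then $\eta\to0$. ∎

### A.5. Proof of part (a)

We pass to exact recovery by smoothing the signs, controlling the residual on the null space, and thinning the support. This scheme is that of [6]. We give the details under (A2).

*Covering the null space.* Let $\mathcal K=\{v\in V^\perp:\|v\|_1\le1\}$. By (A2), $\mathcal K$ lies in the convex hull of the vectors $\pm\Gamma e_j$.

Since $\ell^q$ has type 2, Maurey's sampling argument approximates each $v\in\mathcal K$ by an average of $k$ of these vectors, with $\ell^q$ error $CN^{1/q-1/2}k^{-1/2}$. For $k\le N$ there are at most $(3\mathrm eN/k)^k$ such averages. We obtain a net inside $\mathcal K$ of this size and at most twice this radius. Interpolation with $\|v-v'\|_1\le2$ bounds its Euclidean radius by
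$$r_k=CN^{-1/2}(N/k)^{a},\qquad a=\frac{q}{4(q-1)}<\frac12 .$$
The set $\mathcal K$ itself has Euclidean radius $O(r_1)$.

*Smoothing.* Condition on $S$ and put $\mathcal C=V+\{y:y_S=0,\ \|y\|_\infty\le1\}$. This set is closed, convex and symmetric, and $\operatorname{dist}(\varepsilon,\mathcal C)=\operatorname{dist}(V,F(\varepsilon))$.

On $S$ write $\varepsilon_i=\operatorname{sign}g_i$ with $g$ standard Gaussian. Put $\tilde\varepsilon_i=\varepsilon_i\min(1,L|g_i|)$ and $y=\tilde\varepsilon-\operatorname{Proj}_{\mathcal C}\tilde\varepsilon$. By convexity and Lemma A.5,
$$\mathbb E\|y\|_2\le\mathbb E\operatorname{dist}(\varepsilon,\mathcal C)=o(\sqrt N).$$
Also $y$ is an odd $L$-Lipschitz function of $g$. Hence $\langle y,v\rangle$ is centered and subgaussian with parameter $L\|v\|_2$. Chaining over dyadic $k\le\eta N$ gives
$$\mathbb E\sup_{v\in\mathcal K}\langle y,v\rangle\le CL\sum_{k}\Big(\frac kN\Big)^{1/2-a}\sqrt{\log\frac{3\mathrm eN}k}+C_\eta\frac{\mathbb E\|y\|_2}{\sqrt N}.$$
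Letting $N\to\infty$ and then $\eta\to0$ shows that the left side tends to zero.

For $v\in\mathcal K$ we have $\langle\tilde\varepsilon,v\rangle-\|v_{S^c}\|_1\le\langle y,v\rangle$. Average over the $|g_i|$ by Jensen's inequality, and let $L\to\infty$, using $|\langle\varepsilon,v\rangle|\le1$. This yields
$$\mathbb E\sup_{v\in\mathcal K}\big(\langle\varepsilon,v\rangle-\|v_{S^c}\|_1\big)\to0. \tag{A.6}$$

*Thinning.* Let $\varepsilon_i'=t_i\varepsilon_i$, where the $t_i$ are independent Bernoulli variables with mean $\vartheta$. Then $\varepsilon'$ has profile $\vartheta\rho$. Let $S'$ be its support.

Given $\varepsilon'$, an index outside $S'$ lies in $S$ with probability at least some $c>0$, and its sign is symmetric. Jensen's inequality and (A.6) give
$$\mathbb E\sup_{v\in\mathcal K}\big(\langle\varepsilon',v\rangle-(1-c)\|v_{S'^c}\|_1\big)\to0. \tag{A.7}$$
We also have
$$\mathbb E\sup_{v\in\mathcal K}\Big(\sum_{i\in S}(t_i-\vartheta)|v_i|-\|v_{S^c}\|_1\Big)\to0. \tag{A.8}$$
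Indeed, $t_i-\vartheta$ is centered and lies in $[-1,1]$, so replacing it by a uniform sign increases the expectation. The contraction inequality then replaces $|v_i|$ by $v_i$, which gives (A.6).

All these suprema are nonnegative, so they tend to zero in probability. Suppose $v\in V^\perp$, with $\|v\|_1=1$, violates (2.3) for $\varepsilon'$. Then (A.7) gives $\|v_{S'^c}\|_1=o(1)$, and the expression in (A.8) equals $1-\vartheta-o(1)$. This event has probability tending to zero. ∎

### A.6. Proof of part (b)

By duality,
$$\operatorname{dist}(V,F(\varepsilon))=\max\{\langle\varepsilon,v\rangle-\|v_{S^c}\|_1:\ v\in V^\perp,\ \|v\|_2\le1\}.$$
Resampling $\varepsilon_i$ lowers this by at most $2|v_i|$, where $v$ is a maximizer. The Efron–Stein inequality [4] bounds its variance by 4.

Suppose that the recovery probability stays bounded away from zero along a subsequence. Then $\mathbb E\operatorname{dist}(V,F(\varepsilon))^2=O(1)$ along it. We show that $\Psi(\rho)\le0$.

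Put $u^0=0$ and $u^{t+1}=P\operatorname{Proj}_{F(\varepsilon)}u^t$. This is gradient descent on $V$ for the convex, 1-smooth function $\frac12\operatorname{dist}(\cdot,F(\varepsilon))^2$. That function has a minimizer of norm at most $\sqrt N$, so
$$\operatorname{dist}(u^t,F(\varepsilon))^2\le\operatorname{dist}(V,F(\varepsilon))^2+N/t .$$
By Lemma A.4(b), for each $\eta\in(0,1)$ there is $y\in\mathcal Y$ within $\eta$ of both $V$ and $F(\varepsilon)$ in $[\![\cdot]\!]$.

Write $y=z+\xi$ with $z\in\mathcal G$ and $\xi\in\mathcal I$, and let $x_y$ and $e_y$ be their conditional variances. Fix $h\in\mathcal H$. Lemma A.4(a) and the two identities for $B_h$ give
$$0\le[\![D_h^{1/2}(Py-B_h\xi)]\!]^2=\int h(e_y+x_y)-2\int\lambda[h]e_y+\int\lambda[h]e_y+O_h(\eta).$$

Apply (A.2), conditionally on $p$, to $u=\operatorname{Proj}_{I(\varepsilon)}\hat y$ and $Z=\hat z/\sqrt{x_y}$. Where $x_y=0$, use an independent Gaussian for $Z$. Since $\mathbb E(u-\hat y)^2\le\eta^2$, formula (A.3) gives
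$$\int h\,\Theta_\rho(\ell[h])\le\int\big[\lambda[h]e_y-h(e_y+x_y)\big]+O_h(\eta)\le O_h(\eta).$$
Let $\eta\to0$. ∎

## Appendix B. Proof of Theorem 5.1.B

For fixed $\rho$,
$$\frac{e(x)}{e(x)+x}=\min_{\tau\ge0}\mathbb E(Z-\tau u_x)^2\ge\min_{\tau\ge0}\mathbb E\operatorname{dist}(Z,\tau I(\varepsilon))^2=\Delta(\rho). \tag{B.1}$$
The last minimum has a unique minimizer $\tau_*>0$. So equality holds for exactly one value $x=x_*(\rho)$, the one with $\sigma=1/\tau_*$.

Suppose (A.4) holds. Put $r=e/(e+x)$ and choose $h=e/(e+x)^2$. Then (A.4) reads $\int r^2/\ell[h]\le\int r$. By Cauchy–Schwarz,
$$\Big(\int r\Big)^2\le\int\ell[h]\int\frac{r^2}{\ell[h]}\le\delta\int r .$$
Hence $\int\Delta(\rho)\le\int r\le\delta$.

Now let $\rho$ be constant with $\Delta(\rho)=\delta$. Then equality holds throughout. Thus $x=x_*$ and $h$ is constant, and equality in Cauchy–Schwarz forces $\ell[1]=\delta$.

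For the converse, choosing $x=x_*$ in (A.4) shows, for any constant $\rho$, that
$$\Delta(\rho)\int\lambda[h]\le\int h\ \text{ for all }h\in\mathcal H\quad\Longrightarrow\quad\Psi(\rho)\le0. \tag{B.2}$$
If $\ell[1]=\delta$, then (A.5) with $B=P/\delta$ gives $\delta\int\lambda[h]\le\int h$, and (B.2) applies. ∎

## Appendix C. Proof of Theorem 5.1.C

We treat two models together.

- In the *polynomial model*, $a_k(\theta)=\prod_ja^{(j)}_{k_j}(\theta_j)$ for $k\in\Lambda$.
- In the *Fourier model*, $a_k(\theta)=\mathrm e^{ik\cdot\theta}$ and $\theta$ is uniform on the torus $[0,2\pi)^d$. Here $\Lambda=n\widehat\Omega\cap\mathbb Z^d$, where $\widehat\Omega$ is the union of the coordinate reflections of $\Omega$. The positions are $p_k=(|k_1|,\dots,|k_d|)/n$.

Since $\Omega$ is downward closed, $\widehat\Omega$ is star-shaped and its boundary is null. The parameter $n$ need not be an integer.

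In each model $N=|\Lambda|$, $M/N\to\delta$, and
$$A=N^{-1/2}(a_k(\theta_m))_{m,k},\qquad G_\varphi=AD_\varphi A^*,\qquad G=AA^*.$$
The space $V$ is spanned by the vectors $a(\theta_m)$, where $a(\theta)=(\overline{a_k(\theta)})_k$. In the polynomial model it is almost surely the row space of $\Phi$. We write $o_\eta(1)$ for a quantity whose upper limit in $n$ tends to zero with $\eta$.

### C.1. Small singular values

Consider the Fourier model with $m$ samples. Let $Q_m$ project onto the orthogonal complement of $a(\theta_1),\dots,a(\theta_m)$, and put $\kappa_m(\theta)=N^{-1}\|Q_ma(\theta)\|_2^2$.

**Lemma C.1.** *Fix $c>0$. Uniformly over all frequency sets in $[-n,n]^d$ of size $N\ge cn^d$, and over $m\le(1-c)N$,*
$$\mathbb P(\kappa_m(\theta)\le\eta)=o_\eta(1),\qquad N^{-1}\mathbb E\operatorname{tr}\eta(G+\eta)^{-1}=o_\eta(1).$$

*Proof.* A nonzero trigonometric polynomial vanishes only on a null set, so $\operatorname{rank}Q_m=N-m$ almost surely. The field $\kappa_m$ is stationary, with mean $1-m/N$.

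Let $\Xi$ be the integral of $a(\theta)a(\theta)^*$ over $[0,L/n]^d$, with respect to normalized measure on the torus. Then $0\le\Xi\le I$ and $\gamma:=\operatorname{tr}\Xi\ge c(L/2\pi)^d$. The variable $X=\operatorname{tr}Q_m\Xi$ has mean $(1-m/N)\gamma\ge c\gamma$.

Deleting one sample increases $X$ by a number in $[0,1]$ whose mean is $\gamma/N$. The Efron–Stein inequality gives $\operatorname{Var}X\le\gamma$. So, except with probability $4/(c^2\gamma)$, the function $y\mapsto\kappa_m(y/n)$ has average at least $c/2$ on $[0,L]^d$.

This function is bounded by one on $\mathbb R^d$ and has frequencies in $[-2,2]^d$. The functions with these three properties form a compact family of nonzero entire functions. Hence the proportion of $[0,L]^d$ on which their modulus is at most $\eta$ tends to zero uniformly. By stationarity, letting $\eta\to0$ and then $L\to\infty$ proves the first assertion.

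By a Schur complement, $(G+\eta)^{-1}_{mm}\le(\eta+\kappa_{m-1}(\theta_m))^{-1}$. Exchangeability of the samples gives the second assertion. ∎

### C.2. Existence of the symbols

Put $\mathrm c(p,y)=\prod_j\cos(p_jy_j)$ and $K_\varphi(y)=\int\varphi(p)\mathrm c(p,y)\,d\nu(p)$. For fixed $y$ and continuous $\varphi$, both models satisfy
$$\frac1N\sum_k\varphi(p_k)a_k(\theta)\overline{a_k(\theta+y/n)}\to K_\varphi(y)\quad\text{in }L^2(d\theta), \tag{C.1}$$
$$\max_{l\in\Lambda}\big\|\operatorname{Avg}_{y'}a_l(\cdot+y'/n)-\mathrm c(p_l,y)a_l\big\|_{L^2}\to0. \tag{C.2}$$
The average is over the coordinate reflections $y'$ of $y$. In the polynomial model the functions are extended by zero.

These statements are immediate in the Fourier model. For polynomials we use Szegő's theorem [27, Ch. XII]: under the first condition in (2.1) there is a measurable phase $\gamma_j$ such that
$$\|a_k^{(j)}-\sqrt2\cos(k\theta+\gamma_j(\theta))\|_{L^2}\to0\qquad(k\to\infty).$$
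Translation is continuous in measure, so $\gamma_j(\theta+y_j/n)$ may be replaced by $\gamma_j(\theta)$. The addition formulas now give (C.2) in one variable for large degrees. Continuity of translation gives it for bounded degrees, and taking products gives it in $d$ variables. In (C.1), the same formulas produce the Riemann sum for $K_\varphi$ plus oscillating sums of $L^2$ norm $O(n^{-1/2})$.

*Localizing the Gram matrices.* In both models the points $n\theta_m$ have limiting intensity $\mu=\delta|\Omega|/\pi^d$. Orthonormality and Plancherel's theorem give
$$\frac1N\mathbb E\sum_{m\ne m'}|G_\varphi(m,m')|^2\to\delta^2\int\varphi^2\,d\nu=\delta\mu\int_{\mathbb R^d}K_\varphi(y)^2\,dy .$$
By (C.1), the pairs with $n|\theta_m-\theta_{m'}|\le L_0$ contribute the part of the last integral over $|y|\le L_0$. The remaining pairs therefore contribute arbitrarily little when $L_0$ is large.

Take a uniformly shifted grid of cubes of side $L/n$. Keep the cubes that lie inside the sampling domain and contain at most $L'$ samples. Put
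$$G_\varphi^\square(m,m')=K_\varphi(n(\theta_{m'}-\theta_m))$$
if the two points lie in the same kept cube, and zero otherwise. By (C.1) and the preceding paragraph, $\limsup\mathbb E|G_\varphi-G_\varphi^\square|_N^2$ is arbitrarily small when $L$ and then $L'$ are large. Since $\mathrm c(p,\cdot)$ is positive definite, $\pm G_\varphi^\square\le\|\varphi\|_\infty G_1^\square$. The same inequality holds for $G_\varphi$ and $G$.

*Regularized products.* Let $R=(G+\eta)^{-1}$ and $P_\eta=A^*RA$. Then
$$P_\eta D_{\varphi_1}P_\eta\cdots D_{\varphi_r}P_\eta=A^*YA,\qquad Y=RG_{\varphi_1}R\cdots G_{\varphi_r}R,$$
and $\|Y\|\le\eta^{-1}\prod_j\|\varphi_j\|_\infty$. Define $Y^\square$ by the same formula on each kept cube, and as zero elsewhere. It obeys the same bound. Let $\overline Y$ be its average over the shifts.

Telescoping and the resolvent identity show that $E=Y-\overline Y$ has arbitrarily small $\limsup\mathbb E|E|_N^2$. The columns of $A$ have bounded Euclidean norm, so
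$$\frac1N\sum_k\max_l|(A^*EA)_{kl}|\le C\big(N^{-1}\operatorname{tr}EE^*G\big)^{1/2}\le C\big(\|E\|\,|E|_N|G|_N\big)^{1/2}.$$
Since $\mathbb E|G|_N^2=O(1)$, it suffices to study $X=A^*\overline YA$.

Moving one sample affects at most two cubes for each shift, and changes each entry of $X$ by $O(1/N)$. The bounded differences inequality [4] gives $\mathbb E\max_{k,l}|X_{kl}-\mathbb EX_{kl}|\to0$.

To compute the mean, condition on $\theta_1$ lying farther than $L/n$ from the boundary. Let $\pi_n$ be the conditional mean of the signed measure with masses $\overline Y_{1m}$ at the points $n(\theta_m-\theta_1)$. It does not depend on $\theta_1$ and is invariant under coordinate reflections.

The configuration in $[-L,L]^d$ converges in total variation to a Poisson process of intensity $\mu$ with a point added at the origin. Thus $\pi_n$ converges in total variation to a measure $\pi$, the same in both models. By (C.2), uniformly in $k$ and $l$,
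$$\mathbb EX_{kl}=\mathbf 1_{k=l}\,\delta\int\mathrm c(p_k,y)\,d\pi(y)+o(1).$$

As the accuracy increases, these continuous profiles form a Cauchy sequence in $L^1(\nu)$. So every product of copies of $P_\eta$ and matrices $D_\varphi$ has, in probability, a nonrandom symbol common to the two models.

*Removing the regularization.* We have
$$|P-P_\eta|_N^2\le N^{-1}(M-\operatorname{tr}P_\eta)=N^{-1}\operatorname{tr}\eta(G+\eta)^{-1}.$$
The right side has the same limit in both models, and Lemma C.1 shows that it is $o_\eta(1)$. Hence the products in (A1) also have common nonrandom symbols, and $\dim V/N\to\delta$. A countable dense set of functions $\varphi$ gives almost sure convergence along subsequences. In particular, $\ell[h]$ may be computed in the Fourier model.

### C.3. Completion of parts (a) and (b)

In the Fourier model, $b=(N/M)A^*Ae_k$ lies in $V$. It has $b_k=1$ and $\mathbb E|b_l|^2=1/M$ for $l\ne k$. Using it in (3.1) proves (b). In particular $\ell[1]\ge\delta/(1+\delta)$, which completes (A1).

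For (A2), take $q=4$ and $\Gamma=I-(N/M)A^*A$ in the polynomial model. The column $\Gamma e_j$ is a sum of $M$ independent centered vectors with entries $O(1/M)$. So $\mathbb E\|\Gamma e_j\|_4\le CN^{-1/4}$, and each summand has $\ell^4$ norm $O(N^{-3/4})$.

Boundedness and orthonormality give $\operatorname{Var}\langle\Gamma e_j,b\rangle\le C/N$ whenever $\|b\|_{4/3}\le1$. Talagrand's inequality for suprema of empirical processes [4, Ch. 12] then gives, with probability at least $1-\mathrm e^{-t}$,
$$\|\Gamma e_j\|_4\le C\big(N^{-1/4}+\sqrt{t/N}+tN^{-3/4}\big).$$
Take $t=N^{1/4}$ and a union bound over $j$. ∎

### C.4. Proof of part (c)

We work in the Fourier model and estimate in two ways the growth of a determinant when the dictionary is dilated. For sampling ratio $u\le\delta$, put
$$f(u,\eta)=\lim N^{-1}\mathbb E\log\det(I+G/\eta).$$
The limit exists by the approximation of $G$ by $G_1^\square$, since $x\mapsto\log(1+x/\eta)$ is Lipschitz on $[0,\infty)$.

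For $t>1$, enlarge the frequency set to $t^{1/d}n\widehat\Omega\cap\mathbb Z^d$. Keep the samples and the normalization $N^{-1/2}$. The normalized expected log-determinant increases, in the limit, by
$$\mathcal D(t)=tf(\delta/t,\eta/t)-f(\delta,\eta).$$

**Lemma C.2.** *For small $\eta$, $\ \liminf_{t\downarrow1}\mathcal D(t)/(t-1)>-\log(1-\delta)$.*

*Proof.* For $m\le M$ put
$$R_m=\eta\Big(\eta+\frac1N\sum_{j\le m}a(\theta_j)a(\theta_j)^*\Big)^{-1},\qquad J(\theta,\theta')=\frac{a(\theta)^*R_ma(\theta')}N .$$
Let $\theta,\theta'$ be two new independent samples. The second difference in $m$ of the expected log-determinant is $\mathbb E\log(1-r^2)$, where
$$r^2=\frac{|J(\theta,\theta')|^2}{(\eta+J(\theta,\theta))(\eta+J(\theta',\theta'))}.$$

Given the first $m$ samples, $\mathbb Er^2=\operatorname{tr}\Sigma^2$, where
$$\Sigma=\mathbb E_\theta\frac{R_m^{1/2}a(\theta)a(\theta)^*R_m^{1/2}}{N(\eta+J(\theta,\theta))}.$$
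Since $R_mQ_m=Q_m$, Cauchy–Schwarz gives
$$\operatorname{tr}\Sigma^2\ge\frac{(\operatorname{tr}Q_m\Sigma)^2}{N-m},\qquad \operatorname{tr}Q_m\Sigma=\mathbb E_\theta\frac{\kappa_m(\theta)}{\eta+J(\theta,\theta)}.$$
The difference $J(\theta,\theta)-\kappa_m(\theta)$ is nonnegative. Its mean is the expected normalized trace in Lemma C.1. The two assertions of that lemma therefore give $\mathbb E\operatorname{tr}Q_m\Sigma\ge1-o_\eta(1)$. Thus
$$\mathbb Er^2\ge\frac{1-o_\eta(1)}{N-m}.$$

Next put $b=(1-\delta)/3$. Since $\kappa_m\le1$ has mean $1-m/N$, we have $J(\theta,\theta)\ge b$ with probability at least $b$ for large $n$. Also $\|R_m\|\le1$ and $|a(\theta)-a(\theta')|_N\le n\|\theta-\theta'\|_1$. On this event $r\ge\frac12$ whenever $\eta$ and $n\|\theta-\theta'\|_1$ are at most $b/50$. Hence $\mathbb Er^4\ge c/N$, with $c>0$ independent of $\eta$.

Since $-\log(1-r^2)\ge r^2+r^4/2$, there is $c_0>0$, independent of small $\eta$, such that the second differences are at most $-(1+c_0)/(N-m)$ for large $n$.

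Put $H(u)=u+(1-u)\log(1-u)$, so that $H''(u)=1/(1-u)$. Then $f(\cdot,\eta)+(1+c_0)H$ is concave on $[0,\delta]$ and vanishes at zero. Consequently
$$tf(\delta/t,\eta)-f(\delta,\eta)\ge(1+c_0)\big(H(\delta)-tH(\delta/t)\big).$$
The inequality $\log\frac{\eta+tx}{\eta+x}\ge\frac{x}{\eta+x}\log t$ and Lemma C.1 give
$$f(\delta/t,\eta/t)-f(\delta/t,\eta)\ge(\delta/t-o_\eta(1))\log t .$$
Combining these bounds,
$$\liminf_{t\downarrow1}\frac{\mathcal D(t)}{t-1}\ge-\log(1-\delta)+c_0\big(-\log(1-\delta)-\delta\big)-o_\eta(1).$$
The middle term is positive. ∎

**Lemma C.3.** *If $\ell[1]=\delta$ almost everywhere, then $\limsup_{t\downarrow1}\mathcal D(t)/(t-1)\le-\log(1-\delta)$ for every $\eta>0$.*

*Proof.* For any $k\in\mathbb Z^d$ put
$$b_k=N^{-1/2}(\mathrm e^{ik\cdot\theta_m})_m,\qquad G^{(k)}=\sum_{l\in\Lambda\setminus\{k\}}b_lb_l^*,\qquad g_k=b_k^*(\eta+G^{(k)})^{-1}b_k .$$
We claim that there is a function $g$ on $\mathbb R^d$ with $\mathbb Eg_k\to g(p)$ whenever $k/n\to p$. Such a function is necessarily continuous, and the convergence is locally uniform.

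Grouping equal sample indices, as in [26], gives
$$\mathbb E\,b_k^*(G^{(k)})^jb_k=N^{-j-1}\sum_{\pi}M(M-1)\cdots(M-|\pi|+1)\,\#_\pi,$$
where $\pi$ runs over the partitions of $\{0,\dots,j\}$. Here $\#_\pi$ counts the tuples of nonzero vectors $l_1,\dots,l_j\in\Lambda-k$ such that
$$\sum_{i\in B}(l_{i+1}-l_i)=0\quad\text{for every block }B,\qquad l_0=l_{j+1}=0.$$
In each coordinate these equations define a rational subspace of dimension $j+1-|\pi|$. So $\#_\pi\le N^{j+1-|\pi|}$.

If some $l_i$ with $1\le i\le j$ vanishes identically on the solution space, the count is zero. Otherwise each such $l_i$ is a linear map onto $\mathbb R^d$. Since $\partial\widehat\Omega$ is null, $\#_\pi/N^{j+1-|\pi|}$ is then a convergent Riemann sum whose limit depends only on $p$.

Thus the moments of the expected spectral measure of $G^{(k)}$ at $b_k$ converge. Their limits are at most $(j+1)^{j+1}$, so they satisfy Carleman's condition. This proves the claim.

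For $k\in\Lambda$ we have $g_k/(1+g_k)=(P_\eta)_{kk}\le P_{kk}$ and $g_k\le1/\eta$. If $\ell[1]=\delta$, it follows that $g\le\delta/(1-\delta)$ almost everywhere on $\widehat\Omega$. By continuity this holds on all of $\widehat\Omega$, including its boundary.

Now add the new columns one at a time. Column $k$ increases the log-determinant by at most $\log(1+g_k)$. By Jensen's inequality,
$$\mathcal D(t)\le(t-1)\sup_{p\in t^{1/d}\widehat\Omega}\log(1+g(p)).$$
Let $t\downarrow1$. ∎

A constant $\ell[1]$ would equal $\delta$. Lemmas C.2 and C.3 exclude this, which proves (c). ∎

## Appendix D. Proof of Theorem 4.1

By Theorem 5.1.C(a), we may apply Theorems 5.1.A and 5.1.B conditionally on the samples, along subsequences. Their conclusions then hold with probability tending to one along the full sequence.

*Parts (a) and (b).* Theorem 5.1.C(b) gives $\int\lambda[h]\le(1+1/\delta)\int h$. By (B.2), $\Psi(\rho)\le0$ whenever $\Delta(\rho)\le\delta/(1+\delta)$. Together with Theorem 5.1.B, this gives $\delta/(1+\delta)\le\Delta(\rho_*)\le\delta$.

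The function $\Psi$ is a supremum of continuous functions of $\rho$, so $\Psi(\rho_*)\le0$. Theorems 5.1.B and 5.1.C(c) now exclude $\Delta(\rho_*)=\delta$.

Theorem 5.1.A proves (a) for constant sparsity profiles. Since (2.3) is monotone in the support, comparison with slightly smaller and slightly larger profiles gives (a) for supports of prescribed size.

*Part (c).* The weighted problem is equivalent to the unweighted problem for $V'=D_\omega^{-1}V$. This space is delocalized: its projection is $P[\omega^{-2}]$, and (A2) holds with $D_\omega\Gamma D_\omega^{-1}$. Theorems 5.1.A and 5.1.B give the assertion about failure.

For success we need to scale the columns to prescribed leverage scores, in the spirit of Forster's theorem [13].

**Lemma D.1.** *Let $t:\Omega\to(0,1)$ be continuous, with $\int t<\delta$. Then $\ell[h]\ge t$ for some $h\in\mathcal H$.*

*Proof.* Put $c=t/(1-t)$, so that $\ell[h]\ge t$ is equivalent to $h\ge c(\lambda[h]-h)$. For $\eta\in(0,1)$, the map
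$$h\mapsto\min\big\{1,\max\{\eta,\ c(\lambda[h]-h)\}\big\}$$
is increasing and $L^2$-continuous on $\{\eta\le h\le1\}$. Its iterates from $h=1$ decrease to a fixed point $h$.

Put $c_1=\delta/\max c$. If $\int h\le c_1$, then Theorem 5.1.C(b) gives $c(\lambda[h]-h)\le1$, and $h$ has the required property. We show that $\int h>c_1$ is impossible for small $\eta$.

Suppose $\int h>c_1$ and put $\Omega_s=\{h>s\}$. Then $\nu(\Omega_s)\ge c_1/2$ for $s\le c_1/2$, and $\ell[h]\le t$ on $\Omega_\eta$. Choose $r>0$ such that
$$\min(\delta,v)-4r>\min\Big(\int t,\ (v+r)\max t\Big)\qquad\text{for }c_1/2\le v\le1. \tag{D.1}$$

Work in the Fourier model, with $s\le c_1/2$. Discretize $h$ and the level sets used below compatibly. Apply Lemma C.1 to the columns in $\Omega_s$ and to the first $m=\lfloor(\min(\delta,\nu(\Omega_s))-r)N\rfloor$ samples.

There is $\eta_1\in(0,1)$, independent of $\eta$ and $s$, such that on average at most $rN$ eigenvalues of this partial Gram matrix lie below $\eta_1$. By its trace, the full Gram matrix of these samples has at most $rN$ eigenvalues above $1/r$. Hence $V$ contains a subspace of expected dimension at least $m-2rN$ on which
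$$\|b_{\Omega_s}\|_2^2\ge\eta_1r\|b\|_2^2 .$$

Put $\tau=\eta_1r^2$. If $\eta$ is small enough, the pigeonhole principle gives a level $s=\tau^jc_1/2$ with $\tau s\ge\eta$ and $\nu(\Omega_{\tau s})\le\nu(\Omega_s)+r$. On the subspace above,
$$\sum_{k\notin\Omega_{\tau s}}h_k|b_k|^2\le\tau s\|b\|_2^2\le r\sum_kh_k|b_k|^2 .$$
Summing over an $h$-orthonormal basis of that subspace gives
$$\int_{\Omega_{\tau s}}\ell[h]\ge\min(\delta,\nu(\Omega_s))-4r .$$
But $\ell[h]\le t$ on $\Omega_{\tau s}$, which contradicts (D.1). ∎

Suppose now that $\int\Delta(\rho)<\delta$. Choose $\vartheta<1$ so that $\rho'=\rho/\vartheta$ is a sparsity profile with $\int\Delta(\rho')<\delta$. Apply Lemma D.1 with $t=\Delta(\rho')$. Put $x=x_*(\rho')$ and $e=e(x)$, so that $e/(e+x)=t$ by (B.1). Define
$$\omega=\frac{\ell[h]}{\sqrt{he}} .$$

For $V'=D_\omega^{-1}V$ and the weight $h'=h\omega^2=\ell[h]^2/e$, the weighted projection is $P[h]$. The corresponding matrix $B=B_{h'}$ therefore satisfies
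$$\operatorname{sym}(BD_eB^{\mathsf T})=\frac{\ell[h]}{h'}=\frac e{\ell[h]}\le e+x .$$
Let $\lambda'$ be the Christoffel function of $V'$. By (A.5) and cyclicity of the trace, every $g\in\mathcal H$ satisfies
$$\int e\,\lambda'[g]\le\int g\operatorname{sym}(BD_eB^{\mathsf T})\le\int g\,(e+x).$$
This is (A.4) for $V'$ and $\rho'$. Theorem 5.1.A gives success for the profile $\vartheta\rho'=\rho$. ∎
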